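\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,titlesec,hyperref}

\titleformat{\section}[block]{\scshape\filcenter\LARGE}{\thesection.}{.5em}{}
\titleformat{\subsection}[block]{\bfseries\filcenter\large}{\thesubsection.}{.5em}{}
\titleformat{\subsubsection}[runin]{\bfseries}{\thesubsubsection.}{.5em}{}[.]
\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}

\newcommand{\K}{\mathbf{k}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\Ch}{\mathcal{C}h}
\newcommand{\Ov}{\mathcal{O}v}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\en}{\mathsf{t}}
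\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\con}{con}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\huge\scshape Minimal polygraphic resolutions\\[4pt] for operads}

\bigskip\hrule height 1.5pt\bigskip

\begin{small}\begin{minipage}{14cm}
\noindent\textbf{Abstract --}
From any convergent presentation of a shuffle operad, over any field and without a monomial order, we construct a polygraphic resolution whose generators are homology classes of simplicial complexes attached to tree monomials. It is minimal for every monomial operad, and it comes with a closed formula for the minimal model of such an operad. We prove that polygraphic resolutions are exactly the truncations of quasi-free differential graded resolutions. It follows that every connected graded operad has a minimal polygraphic resolution, and that Koszulness is equivalent to the existence of a resolution concentrated on the superdiagonal. Finally, we determine how far Anick's finite-state description of chains extends to planar tree monomials. It does for relations of weight at most three. In weight four it does not, and the Poincar\'e series can be transcendental.

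\smallskip\noindent\textbf{M.S.C. 2020 --} 18M70, 68Q42, 18N30, 13D02.
\end{minipage}\end{small}
\end{center}

\setcounter{tocdepth}{2}
\begin{small}\tableofcontents\end{small}

\section{Introduction}

Rewriting methods turn a convergent presentation of an algebraic structure into a resolution of that structure. The prototype is Anick's resolution for an associative algebra~\cite{Anick}. Its generators, the \emph{chains}, are read off from the overlaps of the sources of the rules, and it has two further properties. First, it is minimal for monomial algebras, so it is the smallest resolution that the sources alone can determine. Second, the chains of a finite presentation are the paths of a finite graph. The Poincar\'e series of a finitely presented monomial algebra is therefore rational and independent of the field~\cite{Backelin,Ufn}. Resolutions from convergent presentations without a monomial order were built in~\cite{CS,GHM}, and Tamaroff described the minimal models of monomial algebras~\cite{Tamaroff}.

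For shuffle operads~\cite{DK10}, Dotsenko and Khoroshkin constructed a model of any monomial operad by inclusion--exclusion, and deformed it along a Gr\"obner basis~\cite{DK13}. They also gave representatives of the homology under an additional combinatorial assumption. Malbos and Ren dispensed with the monomial order: the main theorem of~\cite{MR} extends a reduced convergent $1$-polygraph $X$, in characteristic zero, into a polygraphic resolution $\Ov(X)$ generated by overlappings. Neither construction is minimal for all monomial operads. Iyudu and Vlassopoulos showed that a single tree monomial can carry several homology classes, in several degrees~\cite{IV}. An explicit description of the minimal model of a monomial operad is posed as an open problem in~\cite{DT}, and is still recorded as unknown in~\cite{Kh}.

In this article we obtain the first property of Anick's resolution for all shuffle operads. We then show that the second one fails, and we find the weight of the relations at which it starts to fail. The three parts of the article are as follows.

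\subsection*{Polygraphic resolutions and models}

A \emph{model} of an operad $P$ is a quasi-free differential graded resolution of $P$. Section~\ref{S:models} compares models with polygraphic resolutions, a question raised in the introduction of~\cite{DK13}. We identify $\omega$-operads with crossed complexes, following the pattern of Brown and Higgins for groupoids~\cite{BH}. Theorem~\ref{T:comparison} states that every model gives a polygraphic resolution with the same generators, and that every polygraphic resolution arises in this way. In particular, Quillen homology bounds from below the number of generators of any polygraphic resolution.

\subsection*{The chain resolution}

Let $X$ be a convergent left-monomial $1$-polygraph and $T$ a tree monomial with set of internal edges $E(T)$. Let $\Delta_T$ be the simplicial complex of those sets of edges that contain no occurrence of a source of a rule. In Section~\ref{S:chains} we define an indexed set $\Ch(X)$ of \emph{chains}, in which the number of $n$-chains of shape $T$ is
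\[
\dim \wH^{\,|E(T)|-n-1}(\Delta_T;\K).
\]
Our main result, Theorem~\ref{T:main}, makes $\Ch(X)$ the set of generators of a model and of a polygraphic resolution of the operad presented by $X$. The differential is
\[
\partial=\sum_{m\geq0}(-1)^m\,\pi\rho\,(h\rho)^m,
\]
where $\rho$ cuts an edge or reduces a submonomial to its normal form, and where $\pi$ and $h$ come from Gaussian elimination on the complexes $\Delta_T$. The field is arbitrary, and $X$ need not be reduced, homogeneous or augmented. When $X$ is monomial, both resolutions are minimal. Hence $\Ch(X)$ never has more generators than $\Ov(X)$, or than any other resolution whose generators depend only on the sources of the rules. Theorem~\ref{T:graded} goes on to construct a minimal polygraphic resolution of every connected graded operad, and turns the Koszulness criterion of~\cite{MR} into an equivalence.

Several ingredients are known. The complex that computes the homology of shape $T$ appears in~\cite{IV} as a monomial quotient of a Grassmann algebra, and the formula above is an instance of Hochster's formula~\cite{Hochster}. The differential is obtained by the tensor trick of homological perturbation theory~\cite{GLS}. Drummond-Cole and Vallette used homotopy transfer to produce minimal models of symmetric operads in characteristic zero~\cite{DCV}. We give a direct proof of the version needed here.

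\subsection*{The complexity of minimal resolutions}

Our chains are defined by linear algebra, whereas Anick's are defined by a finite graph. Section~\ref{S:complexity} shows that this cannot be avoided. By Proposition~\ref{P:Kaplansky}, minimal models of monomial operads contain the minimal free resolutions of all squarefree monomial ideals of polynomial rings. For those, the known general formulas also rest on splittings of simplicial chain complexes~\cite{EMO}.

We then fix a finite monomial presentation and consider planar tree monomials. If the relations have weight at most $3$, the shapes of the chains are recognized by a finite automaton and the Poincar\'e series is algebraic (Theorem~\ref{T:cubic}). Theorem~\ref{T:quartic} gives a presentation with relations of weight at most $4$ for which both statements fail, and whose Betti numbers differ in any two characteristics. By contrast, the Hilbert series of a finitely presented monomial nonsymmetric operad is always algebraic~\cite{KP}.

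\subsection*{Conventions and notations}

The field $\K$ is arbitrary. Operads are nonzero unital shuffle operads with no operation of arity $0$, and we follow the terminology of~\cite{MR}. We write $a\cdot b$ for an elementary composition $a\circ_{i,\tau}b$, and $V\odot W$ for the direct sum of the spaces $V(k)\otimes W(\ell)$ over all elementary compositions. The free operad $\Fr(V)$ is the direct sum, over shuffle trees, of the tensor products of the components of $V$ at the vertices. The \emph{weight} of a tree monomial is its number of vertices. Vertices and edges are ordered by depth-first traversal from left to right. Bimodules are linear bimodules, and $P\langle V\rangle=P\odot(V\circ P)$ is the free $P$-bimodule on $V$. Differential graded (dg) operads are nonnegatively graded, with a differential of degree $-1$ and the Koszul sign rule.

\section{Polygraphic resolutions and models}\label{S:models}

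This section translates $\omega$-operads into dg operads of a special kind, and uses the translation to compare polygraphic resolutions with models.

\subsection{Crossed complexes of operads}

\subsubsection{Higher operads}
An \emph{$\omega$-operad} is a strict $\omega$-category internal to operads. By~\cite[\S2.4]{MR}, whose proof does not use the characteristic, it amounts to an operad $Q_0$ and a reflexive globular $Q_0$-bimodule $(Q_n)_{n\geq0}$ such that, for all $n$-cells $a,b$,
\begin{equation}\label{E:exchange}
a\cdot s_0b+t_0a\cdot b-t_0a\cdot s_0b=s_0a\cdot b+a\cdot t_0b-s_0a\cdot t_0b .
\end{equation}
An \emph{$\omega$-polygraph} $Y$ consists of an indexed set $Y_0$ and, for $n\geq1$, an indexed set $Y_n$ of generators. Each $n$-generator has a source and a target, which are parallel $(n-1)$-cells of the higher operad freely generated by $Y_{\leq n-1}$. The polygraph $Y$ is a \emph{polygraphic resolution} of $P$ if $Y_{\leq1}$ presents $P$ and, for $n\geq 1$, any two parallel $n$-cells are the source and target of an $(n+1)$-cell.

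\subsubsection{Crossed complexes}
A \emph{crossed complex} is a dg operad $(\Cr,D)$ in which all composites of two elements of positive degree vanish. By the Leibniz rule, it is the same as an operad $\Cr_0$ and a complex of $\Cr_0$-bimodules $\cdots\to\Cr_1\to\Cr_0$ satisfying
\begin{equation}\label{E:Peiffer}
Da\cdot a'=a\cdot Da',\qquad Da\cdot b=0,\qquad b\cdot Da=0,
\end{equation}
for $a,a'\in\Cr_1$ and $b\in\Cr_n$ with $n\geq2$.

\begin{proposition}\label{P:crossed}
The categories of $\omega$-operads and of crossed complexes are equivalent. The $\omega$-operad of a crossed complex $\Cr$ has $Q_n=\Cr_0\oplus\dots\oplus\Cr_n$, with
\[
s(c_0,\dots,c_n)=(c_0,\dots,c_{n-1}),\qquad t(c_0,\dots,c_n)=(c_0,\dots,c_{n-1}-Dc_n).
\]
\end{proposition}
\begin{proof}
These formulas give the usual equivalence between complexes and reflexive globular objects in an abelian category, with inverse $\Cr_n=\ker(s:Q_n\to Q_{n-1})$. Write an $n$-cell as $a=a_0+a_+$ with $a_+=a_1+\dots+a_n$. Then $s_0a=a_0$ and $t_0a=a_0-Da_1$, so~\eqref{E:exchange} reads $Da_1\cdot b_+=a_+\cdot Db_1$. This holds for all $a,b$ if and only if~\eqref{E:Peiffer} holds.
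\end{proof}

\subsubsection{The crossed complex of a polygraph}\label{SSS:CY}
Let $\Cr(Y)$ be the crossed complex of the free $\omega$-operad on $Y$. Freely adjoining an $n$-cell $y$ amounts to freely adjoining the element $y-s(y)$ of degree $n$, with differential $s(y)-t(y)$. For $n\geq1$, two $n$-cells are parallel exactly when their difference is a cycle of $\Cr(Y)_n$. They are the source and target of an $(n+1)$-cell exactly when it is a boundary. Thus $Y$ is a polygraphic resolution of $P$ if and only if the homology of $\Cr(Y)$ is $P$, concentrated in degree $0$.

\subsection{The comparison theorem}

\subsubsection{Models and associated polygraphs}\label{SSS:associated}
Let $A=(\Fr(V),D)$ be a dg operad, free as a graded operad. It is a \emph{model} of $P$ if it is equipped with a quasi-isomorphism $A\to P$. Let $J$ be the span of the trees with at least two vertices of positive degree, and set
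\[
cA=A/(J+DJ).
\]
This is the universal crossed complex receiving a morphism from $A$. In degree $n$ it involves only the generators of degree at most $n$, because $J_{n+1}$ does.

A polygraph $Y$ is \emph{associated with $A$} if each $Y_n$ is a basis of $V_n$ and $y-s(y)\mapsto y$ defines an isomorphism $\Cr(Y)\simeq cA$. (In degree $0$ we send $y$ to $y$.) Any homogeneous basis of $V$ carries such a structure. Indeed, by induction on $n$, choose for $s(y)$ any $(n-1)$-cell of the right arity and set $t(y)=s(y)-Dy$. Then $\Cr(Y)$ and $cA$ are obtained by freely adjoining the same elements, by~\ref{SSS:CY}.

\subsubsection{Linearization}
The bimodule $A\langle V\rangle$ is spanned by trees with one marked vertex. The universal derivation $a\mapsto[a]$ sends a tree to the sum of its markings, and $A\langle V\rangle$ has a unique differential of dg $A$-bimodule with $D[a]=[Da]$. If $A$ is a model of $P$, evaluating the unmarked parts in $P$ gives a complex $P\langle V\rangle$ of free $P$-bimodules. Its homology in degree $0$ represents the derivations of $A_0$ into $P$-bimodules that vanish on $DA_1$. These are the derivations of $P$, so this homology depends only on $P$.

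\begin{lemma}\label{L:cotangent}
If $(\Fr(V),D)$ is a model of $P$, then $H_n(P\langle V\rangle)=0$ for $n\geq1$.
\end{lemma}
\begin{proof}
Filter $A\langle V\rangle\to P\langle V\rangle$ by the degree of the marked vertex. The graded pieces are the maps $A\odot(V_n\circ A)\to P\odot(V_n\circ P)$, which are quasi-isomorphisms by the K\"unneth formula. So it suffices to treat $A\langle V\rangle$.

The complex $A\odot A$ is the free $A$-bimodule on a unary cycle $\varepsilon$ of degree $0$. It is spanned by trees with one marked edge, internal or external. The derivation $a\mapsto\varepsilon\cdot a-\sum_ia\circ_i\varepsilon$ commutes with $D$, so it induces chain maps
\[
A\langle V\rangle\longrightarrow A\odot A\longrightarrow A\odot(A/\K1).
\]
The last complex is spanned by trees with a marked edge that is not a leaf, and such edges are the output edges of the vertices. On a given tree, the composite sends a vertex to its output edge minus the output edges of its children. It is unitriangular, hence bijective. Since $1\neq0$ in $P$, the homology of $A/\K1$ is concentrated in degree $0$, and the K\"unneth formula concludes.
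\end{proof}

\begin{theorem}[Comparison theorem]\label{T:comparison}
An $\omega$-polygraph is a polygraphic resolution of $P$ if and only if it is associated with a model of $P$.
\end{theorem}
\begin{proof}
$(\Leftarrow)$ Let $A$ be a model. As $J_0=J_1=0$, the complexes $A$ and $cA$ have the same homology in degrees $0$ and $1$. The derivation $A\to P\langle V\rangle$ is a chain map that kills $J$, so it factors through $cA$. For $n\geq1$ it induces the natural surjection
\[
A_n/J_n=A_0\langle V_n\rangle\longrightarrow P\langle V_n\rangle .
\]
The kernel of this surjection is spanned by the elements $Da\cdot b$ and $b\cdot Da$ with $a\in A_1$ and $b\in A_n$. For $n\geq2$ these vanish in $cA$, by~\eqref{E:Peiffer}. So $cA\to P\langle V\rangle$ is bijective in degrees $\geq2$. By Lemma~\ref{L:cotangent}, every cycle of $cA$ of degree $\geq2$ is then a boundary, and~\ref{SSS:CY} applies.

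$(\Rightarrow)$ Let $Y$ be a polygraphic resolution. We construct dg operads $A^n=(\Fr(\K Y_{\leq n}),D)$, each extending the previous one, such that $Y_{\leq n}$ is associated with $A^n$ and $H_i(A^n)=0$ for $0<i<n$. Their union is the required model. For $n=1$, set $Dy=s(y)-t(y)$.

Suppose that $A^n$ is constructed, and let $Z_n$ be the bimodule of $n$-cycles of $\Cr(Y)$. Since $A^n_{n+1}\subseteq J$, the projection induces a morphism of bimodules $\eta:H_n(A^n)\to Z_n$. We claim that $\eta$ is bijective. Complete $A^n$ into a model $A$ by adjoining generators of degree $>n$ that kill the remaining homology. By the first part, $cA$ is exact in positive degrees, and it agrees with $\Cr(Y)$ in degrees $\leq n$. An element of $Z_n$ is thus the class of some $Dw$ with $w\in A_{n+1}$. As $Dw$ is a cycle of $A^n$, the map $\eta$ is onto. Now let $z$ be an $n$-cycle of $A^n$ whose class in $cA$ is zero, and write $z=Dw$ in $A$. The class of $w$ in $cA$ is a cycle, hence a boundary. So $w\in j+DA_{n+2}$ for some $j\in J_{n+1}\subseteq A^n$, and $z=Dj$. This proves the claim.

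For $y\in Y_{n+1}$, let $Dy$ be a cycle representing $\eta^{-1}(s(y)-t(y))$. The elements $s(y)-t(y)$ generate $Z_n$, because $Y$ is a resolution. Hence $H_n(A^{n+1})=0$.
\end{proof}

\subsubsection{Minimality}
Suppose that $P$ is augmented. The indecomposables of a model $A$, that is, its augmentation ideal modulo composites, form a complex $(V,D_1)$. This complex is the quotient of $P\langle V\rangle$ by the action of the augmentation ideal of $P$. By Lemma~\ref{L:cotangent}, the complexes $P\langle V\rangle$ of two models are free resolutions of the same bimodule. So $H^Q_n(P)=H_n(V,D_1)$ does not depend on the model. It is the \emph{Quillen homology} of $P$, and it is the homology of the reduced bar construction in degree $n+1$~\cite{DK13}.

The dg operads $A$ and $cA$ have the same indecomposables. We call a model $A$, or a resolution $Y$, \emph{minimal} if the differential vanishes on the indecomposables of $A$, or of $\Cr(Y)$. Theorem~\ref{T:comparison} gives the following bound.

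\begin{corollary}\label{C:lower}
Every polygraphic resolution $Y$ of an augmented operad $P$ satisfies $\#Y_n(k)\geq\dim H_n^Q(P)(k)$ for all $n$ and all arities $k$. Equality holds if $Y$ is minimal.
\end{corollary}

When $P$ and $Y$ carry an internal grading, all the choices above can be made homogeneous, and the bound holds in each internal degree.

\section{The chain resolution}\label{S:chains}

In this section we define the chains of a convergent polygraph and prove a transfer lemma. We then apply the lemma to a large model of the presented operad, which gives the main theorem.

\subsection{Chains}

\subsubsection{Convergent polygraphs}
Let $X=(X_0,X_1)$ be a left-monomial $1$-polygraph, so that the source of each rule is a nontrivial tree monomial, and let $P$ be the operad it presents. Let $\prec$ be the transitive closure of the relations $\Gamma[v]\prec\Gamma[s(\alpha)]$. Here $\alpha$ is a rule, $\Gamma$ is a one-hole context, and $v$ is a monomial, possibly trivial, that occurs in $t(\alpha)$. We assume throughout that $X$ is \emph{convergent}: the relation $\prec$ is well-founded and the reduced monomials form a basis of $P$, see~\cite[\S4.2]{MR}. If $u$ is reducible, all the monomials of its normal form $\widehat u$ are $\prec u$.

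An \emph{obstruction} is a reducible monomial whose proper submonomials are all reduced. If $X$ is reduced, the obstructions are the sources of the rules. We say that $X$ is \emph{monomial} if all the targets of its rules are zero.

\subsubsection{The breaking complex}
Let $T$ be a nontrivial tree monomial with set of internal edges $E=E(T)$. Cutting the edges of a subset $U\subseteq E$ splits $T$ into submonomials, the \emph{blocks} of $U$. We say that $U$ \emph{breaks} $T$ if all its blocks are reduced. The \emph{breaking complex} $K(T)$ has these sets as a basis, with $U=\{e_1<\dots<e_n\}$ in degree $n$ and
\[
dU=\sum_{j=1}^n(-1)^j\,(U\setminus\{e_j\}),
\]
where a set that does not break $T$ is read as zero. The complements of the breaking sets form a simplicial complex $\Delta_T$, and the non-breaking sets form its Alexander dual $\Sigma_T$. Up to signs and reindexing, $K(T)$ is the augmented cochain complex of $\Delta_T$. It is also the chain complex of the simplex on $E$ relative to $\Sigma_T$. Therefore
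\begin{equation}\label{E:Hochster}
H_n(K(T))\simeq\wH^{\,|E|-n-1}(\Delta_T;\K),
\qquad
H_n(K(T))\simeq\wH_{n-2}(\Sigma_T;\K)\quad\text{if }E\neq\varnothing .
\end{equation}
Here the complex with no face is acyclic, and $\{\varnothing\}$ has homology $\K$ in degree $-1$.

\subsubsection{Chains}\label{SSS:chains}
Order the breaking sets of each size lexicographically. Call $U$ \emph{independent} if $dU$ is not in the span of the $dU'$ with $U'<U$, and let $L(T)$ be the span of the independent sets. If $U$ is not independent, there is a unique cycle $z_U$ in $U+L(T)$. We call $(T,U)$ a \emph{$|U|$-chain of shape $T$} if moreover $z_U$ is not the sum of a boundary and a linear combination of the $z_{U'}$ with $U'<U$. Let $\Ch(X)_n$ be the indexed set of $n$-chains.

We identify a chain with its cycle $z_U$, and denote by $H(T)$ the span of the chains of shape $T$. By construction, $d$ is injective on $L(T)$ and
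\begin{equation}\label{E:splitting}
K(T)=H(T)\oplus L(T)\oplus dL(T).
\end{equation}
So the chains of shape $T$ are a basis of the homology~\eqref{E:Hochster}. They depend only on $\K$ and on the obstructions that occur in $T$.

\begin{proposition}\label{P:low}
\begin{enumerate}[\bf (i)]
\item The $0$-chains are the reduced $0$-generators.
\item There is one $1$-chain for each obstruction $T$ of weight $\geq2$, namely $(T,\{e\})$ with $e$ the first edge of $T$, and there are no others.
\item Let $T$ be reducible, not an obstruction, and without reducible vertex. Join two occurrences of obstructions in $T$ when together they do not cover $E(T)$. If the resulting graph has $r$ components, there are $r-1$ two-dimensional chains of shape $T$.
\item If $T$ is the shape of an $n$-chain, then $E(T)$ is covered by at most $n$ occurrences of obstructions. In particular, if $X$ is finite, so is each $\Ch(X)_n$.
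\end{enumerate}
\end{proposition}
\begin{proof}
If a vertex of $T$ is reducible, then $K(T)=0$. If $T$ is reduced, then $K(T)$ is acyclic unless $E=\varnothing$, and otherwise $K_0(T)=0$. This gives (i). In the remaining cases, $\Sigma_T$ is the union of the simplices on the sets $E\setminus R$, where $R$ runs over the edge sets of the occurrences of obstructions. It equals $\{\varnothing\}$ exactly when $T$ is an obstruction, which gives (ii). In the situation of (iii), its components are those of the graph. Finally, suppose that no $n$ of the sets $R$ cover $E$. Then any $n$ of the simplices meet, so their nerve contains the full $(n-1)$-skeleton on its vertices. The nerve theorem gives $\wH_{n-2}(\Sigma_T)=0$, which proves (iv).
\end{proof}

\subsection{A transfer lemma}

\subsubsection{Splittings}\label{SSS:splittings}
Let $A=(\Fr(W),D)$ be a dg operad. Write $D=d+\rho$, where $d$ is the derivation extending some differential of $W$. Fix a graded splitting $W=H\oplus L\oplus dL$ with $dH=0$ and $d$ injective on $L$. Let $\pi$ be the projection onto $H$. Let $h$ be zero on $H\oplus L$ and inverse to $d$ on $dL$.

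On a tree with vertices $1,\dots,r$ in depth-first order, let $\pi_j$ and $h_j$ act on the label of the vertex $j$, with Koszul signs. Extend $\pi$ and $h$ to $A$ by
\[
\pi=\pi_1\cdots\pi_r,\qquad h=\theta_1+\dots+\theta_r,\qquad\text{where }\theta_j=\pi_1\cdots\pi_{j-1}h_j .
\]
Then $\pi$ is a morphism of graded operads onto $\Fr(H)$. The sum $\sum_j(d\theta_j+\theta_jd)$ telescopes, and one gets
\begin{equation}\label{E:contraction}
dh+hd=1-\pi,\qquad h^2=\pi h=h\pi=\pi d=0 .
\end{equation}

\begin{lemma}\label{L:transfer}
Suppose that every element of $A$ is killed by a power of $h\rho$, and set
\[
\phi=\sum_{m\geq0}(-h\rho)^m:\Fr(H)\to A,\qquad\partial=\pi\rho\phi .
\]
Then $(\Fr(H),\partial)$ is a dg operad, and $\phi$ is a quasi-isomorphism of dg operads.
\end{lemma}
\begin{proof}
We first show that $\ker h$ is a suboperad. The map $h$ preserves the summand of each shuffle tree. On such a summand we have $\pi_1\cdots\pi_{j-1}(1-\pi_j)h=\theta_j$, so $hx=0$ if and only if $\theta_jx=0$ for all $j$. Let $x$ and $y$ be two such elements. The depth-first order of the tree of $x\cdot y$ restricts to the orders of the trees of $x$ and of $y$. Hence $\theta_j(x\cdot y)$ is, up to sign, the composite of some $\theta_{j'}x$ with a projection of $y$, or of a projection of $x$ with some $\theta_{j'}y$. In both cases it is zero.

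By the Leibniz rule, it follows that
\[
A'=\{x\in A\mid hx=0\text{ and }hDx=0\}
\]
is a dg suboperad of $A$. Put $B=\im h$. By~\eqref{E:contraction}, we have $\ker h=\Fr(H)\oplus B$, and
\[
hDx=(1+h\rho)x-\pi x\qquad\text{for }x\in\ker h .
\]
The operator $1+h\rho$ is invertible, on $A$ and on $B$. So the elements of $A'$ are the $\phi(a)$ with $a\in\Fr(H)$, and $\phi(a)\in a+B$. Thus $\pi:A'\to\Fr(H)$ is an isomorphism of graded operads with inverse $\phi$. It carries $D$ to $\pi D\phi=\partial$.

Finally, $hD:B\to B$ is bijective. Therefore $D$ is injective on $B$, and
\[
A=\ker h\oplus DB=A'\oplus(B\oplus DB).
\]
The subcomplex $B\oplus DB$ is acyclic, so the inclusion of $A'$ is a quasi-isomorphism.
\end{proof}

\subsection{Polygraphic resolution from the chains}

We apply Lemma~\ref{L:transfer} to a form of the bar--cobar resolution that does not need an augmentation. It is a variant of the constructions of~\cite{BM,HM}, and we give the details.

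\subsubsection{A large model}
Consider the shuffle trees whose vertices are labelled, multilinearly, by elements of $P$, and whose internal edges are each declared \emph{cut} or \emph{open}. Tensor each tree with the top exterior power on its open edges, each of degree $1$. Grafting along a cut edge makes their span a graded operad. It is freely generated by the nontrivial trees whose internal edges are all open. Set
\[
D(t\otimes e_1\wedge\dots\wedge e_n)=\sum_{j=1}^n(-1)^{j-1}\big(\cut_{e_j}t-\con_{e_j}t\big)\otimes e_1\wedge\dots\wedge e_{j-1}\wedge e_{j+1}\wedge\dots\wedge e_n .
\]
Here $\cut_e$ declares $e$ to be cut, and $\con_e$ contracts $e$ and composes the two labels in $P$. Operations on distinct edges commute, so $D$ is a derivation with $D^2=0$.

Let $G$ be the quotient by the following relations: the corolla labelled by $1\in P(1)$ equals the unit, and a tree is zero if it has a vertex labelled by $1$ that is adjacent to an open edge. These relations are stable under $D$. Indeed, let $v$ be such a vertex. If $v$ is adjacent to two open edges, their two contractions cancel. If it is adjacent to only one, the cut and the contraction of that edge cancel by the first relation. In all the other terms, $v$ is still labelled by $1$ and adjacent to an open edge.

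The operad $G$ is free on the trees with only open edges whose labels are nontrivial reduced monomials. Substituting the labels identifies such a tree with a monomial $T$ and a set $U$ that breaks $T$. Thus
\[
G=\Fr(W),\qquad W=\bigoplus_TK(T).
\]
Composing the labels in degree $0$ defines a morphism of dg operads $G\to P$.

\begin{lemma}\label{L:G}
The dg operad $G$ is a model of $P$.
\end{lemma}
\begin{proof}
Filter $G$ by the number of labelled vertices. Contractions lower this number and cuts preserve it. In the associated graded complex, a labelled tree with $r\geq2$ vertices contributes the tensor product of $r-1$ copies of the acyclic complex $(\text{open}\mapsto\text{cut})$. The trees with at most one vertex span a subcomplex that maps isomorphically onto $P$.
\end{proof}

\subsubsection{The operators}\label{SSS:operators}
The differential of $G$ is a sum of three derivations, $D=d+\delta+\nu$. The derivation $\delta=\sum_e\delta_e$ collects the cuts. The derivation $d$ collects the contractions that merge two blocks into a reduced monomial, and it extends the differentials of the complexes $K(T)$. The derivation $\nu$ collects the other contractions, in which the merged block is replaced by its normal form. We set $\rho=\delta+\nu$, and we define $\pi$ and $h$ by~\ref{SSS:splittings} from the splittings~\eqref{E:splitting}.

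\begin{theorem}[Chain resolution]\label{T:main}
Let $X$ be a convergent left-monomial $1$-polygraph presenting an operad $P$, over any field.
\begin{enumerate}[\bf (i)]
\item The free graded operad on $\Ch(X)$ is a model $M(X)$ of $P$ for the differential
\[
\partial=\sum_{m\geq0}(-1)^m\,\pi\rho\,(h\rho)^m ,
\]
and this sum is finite on each element.
\item For a chain $y$ of shape $T$ and of positive degree, let $s(y)$ be the iterated identity on $T$, and let $t(y)=s(y)-\partial y$. This makes $\Ch(X)$ a polygraphic resolution of $P$. Its $1$-generators are the rules $T\to\widehat T$, for $T$ an obstruction of weight $\geq2$. In particular, it extends $X$ if $X$ is reduced and has no reducible $0$-generator.
\item If $X$ is monomial, then $M(X)$ and $\Ch(X)$ are minimal, and for a chain $y$ of shape $T$,
\[
\partial y=\sum_{m\geq1}\ \sum_{\substack{e_1,\dots,e_m\in E(T)\\ \text{distinct}}}(-1)^{m-1}\,\pi\,\delta_{e_m}h\,\delta_{e_{m-1}}\cdots h\,\delta_{e_1}\,y .
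\]
\item Let $X^0$ be the monomial polygraph with the same sources as $X$. Every polygraphic resolution of the operad presented by $X^0$ has at least $\#\Ch(X)_n(k)$ generators of dimension $n$ and arity $k$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Substituting all the labels of a basis element of $G$ gives a monomial $T$, its \emph{shape}, and a set $C\subseteq E(T)$ of cut edges. This decomposes $G$ into finite-dimensional spaces $G_{T,C}$, which $d$, $\pi$ and $h$ preserve. The map $\delta$ preserves $T$ and enlarges $C$. The map $\nu$ replaces a reducible submonomial by its normal form, so it produces only shapes $T'\prec T$. This includes the terms in which a label becomes $1$, since these either vanish or lose that vertex. So $h\rho$ sends $G_{T,C}$ into a finite sum of spaces $G_{T',C'}$ with $T'\prec T$, or with $T'=T$ and $C'\supsetneq C$. This relation on pairs is well-founded. By induction along it, each $G_{T,C}$ is killed by a power of $h\rho$. Lemmas~\ref{L:transfer} and~\ref{L:G} now give (i).

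(ii) The shape of a chain has no reducible vertex, so it is a $0$-cell by Proposition~\ref{P:low}. By~\ref{SSS:associated} and Theorem~\ref{T:comparison}, $\Ch(X)$ is a polygraphic resolution. It remains to prove that $\partial y=T-\widehat T$ for the $1$-chain $y=(T,\{e\})$ of an obstruction.

Let $\lambda:G_0\to\Fr(\K X_0)$ send a basis element to its shape, so that $\lambda Dy=T-\widehat T$. Let $G'$ be the sum of the spaces $G_{T',C}$ such that $C$ breaks $T'$. It contains $G_0$, it is stable under $d$, $\delta$ and $h$, and $\nu$ vanishes on it. It follows that $\lambda D=0$ on $G'_1$, and that $\phi y-y\in G'_1$. In degree $0$, the map $\lambda\phi$ is the inclusion of $M(X)_0$ in $\Fr(\K X_0)$. Hence
\[
\partial y=\lambda\phi\,\partial y=\lambda D\phi y=\lambda Dy=T-\widehat T .
\]

(iii) If $X$ is monomial, then $\nu=0$ and $\rho=\delta$, which gives the formula. Each of its terms has at least one cut edge, so it is a composite of at least two chains.

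(iv) The polygraph $X^0$ is convergent and has the same chains as $X$. Apply (iii) and Corollary~\ref{C:lower} to it.
\end{proof}

\subsubsection{Comparison with the overlapping resolution}
The generators of the resolution $\Ov(X)$ of~\cite[\S5.2]{MR} depend only on the sources of the rules, so $\Ov(X)$ and $\Ov(X^0)$ have the same generators. By (iv), $\Ch(X)$ has at most as many generators as $\Ov(X)$ in each dimension and arity. The same argument applies to any construction with this property.

\subsubsection{Examples}\label{SSS:examples}
\begin{enumerate}[\bf (i)]
\item Take a unary generator $x$ and the rule $x^3\to0$, for which $\Ov(X)$ is not minimal~\cite[\S5.3]{MR}. Let $r$ be the $1$-chain. The only chain of shape $x^4$ is $y=(x^4,\{1,3\})$, and $\partial y=x\cdot r-r\cdot x$. The monomial $x^5$ is the source of a critical branching too. However, the graph of Proposition~\ref{P:low}(iii) is connected, so $x^5$ carries no $2$-chain.
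\item Suppose that all the obstructions have weight $2$. Then $\Delta_T$ is the simplex on the edges that are not obstructions. So $T$ carries a chain only if all its edges are obstructions, and this chain is $(T,E(T))$. The $n$-chains then have weight $n+1$, and we recover the Koszulness of operads with a quadratic convergent presentation~\cite[\S5.4]{MR}.
\end{enumerate}

\subsection{Minimal resolutions and Koszulness}

A graded operad is \emph{connected} if its internal degrees are nonnegative and its part of degree $0$ is $\K1$. It is \emph{Koszul} if $H_n^Q(P)$ is concentrated in internal degree $n+1$ for all $n$. A graded polygraph is \emph{concentrated on the superdiagonal} if its $n$-generators have internal degree $n+1$.

\begin{theorem}\label{T:graded}
Every connected graded operad $P$ has a minimal graded polygraphic resolution, whose $n$-generators form a basis of $H_n^Q(P)$. In particular, $P$ is Koszul if and only if it has a polygraphic resolution concentrated on the superdiagonal.
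\end{theorem}
\begin{proof}
Take a homogeneous convergent presentation $X$ with generators of positive internal degree. One always exists: use a homogeneous basis of the augmentation ideal as generators, and its composition table as rules. The model $M(X)$ is then graded. Write $\partial=\partial_1+\partial'$, where $\partial_1$ is the linear part. Choose a homogeneous splitting of $(\K\Ch(X),\partial_1)$, with homotopy $h'$. The operator $h'\partial'$ preserves the internal degree and increases the number of vertices, which the internal degree bounds. So Lemma~\ref{L:transfer} applies, with $d=\partial_1$ and $\rho=\partial'$. It gives a model generated by $H^Q(P)$ whose differential has no linear part. By Theorem~\ref{T:comparison}, an associated polygraph is a minimal resolution.

If $P$ is Koszul, this resolution is concentrated on the superdiagonal. The converse is the graded form of Corollary~\ref{C:lower}.
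\end{proof}

\subsubsection{Remark}
The grading cannot be dropped. The augmented algebra $\K[x]/(x^2-x)$ has zero Quillen homology, so a minimal resolution of it would have no generator.

\section{The complexity of minimal resolutions}\label{S:complexity}

In this section $X$ is monomial, so that its chains count the generators of every minimal resolution. We ask whether they admit a description as simple as Anick's. A tree monomial is \emph{planar} if its leaves are labelled increasingly from left to right. Submonomials of planar monomials are planar.

\subsection{Monomial ideals}

Let $I$ be a proper squarefree monomial ideal of $S=\K[t_1,\dots,t_m]$. Take generators $x$ of arity $m$ and $z$ of arity $2$. For $F\subseteq\{1,\dots,m\}$, let $T_F$ be the planar monomial obtained by grafting $z$ on the inputs of $x$ that belong to $F$. Such trees were already used for examples in~\cite{IV}. Let $X_I$ have a rule $T_F\to0$ for each minimal generator $\prod_{j\in F}t_j$ of $I$.

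\begin{proposition}\label{P:Kaplansky}
Consider a minimal model, graded by shapes, of the operad presented by $X_I$. Its generators of shapes $T_F$ are a basis of the minimal free resolution of $S/I$ over $S$. The differential of that resolution is obtained by reading the grafting of $z$ on the input $j$ as multiplication by $t_j$.
\end{proposition}
\begin{proof}
The only generator of shape $z$ is $z$ itself, in degree $0$. So the component of shape $T_F$ of the model has a basis made of the generators of shapes $T_{F'}$, for $F'\subseteq F$, with $z$ grafted on the inputs in $F\setminus F'$. The stated rule thus defines a multigraded complex of free $S$-modules. Its component in any multidegree of support $F$ is the component of shape $T_F$ of the model. The homology of this component is concentrated in degree $0$. It is $\K$ if $\prod_{j\in F}t_j\notin I$, and zero otherwise. So the complex resolves $S/I$, and it is minimal because the model is.
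\end{proof}

Thus any formula for the minimal models of monomial operads yields one for the minimal resolutions of squarefree monomial ideals. The latter question is Kaplansky's problem, see~\cite{EMO}.

\subsection{Relations of weight at most three}

Proposition~\ref{P:Kaplansky} lets the presentation vary. We now fix a finite monomial polygraph $X$. Its \emph{support} is the set of planar monomials that are shapes of chains, and its \emph{Poincar\'e series} is
\[
\mathsf P_X=\sum_{T\text{ planar}}\ \sum_{n\geq0}\dim H_n(K(T))\,q^n\,\mathbf x^T .
\]
Here $\mathbf x^T$ is the product of commuting variables attached to the labels of the vertices of $T$. This is the Poincar\'e series of the nonsymmetric operad defined by the planar rules of $X$, since the complexes $K(T)$ with $T$ planar make up its bar construction. A set of planar monomials is \emph{regular} if a finite tree automaton recognizes it.

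\begin{theorem}\label{T:cubic}
If the sources of $X$ have weight at most $3$, then over any field the support of $X$ is regular and $\mathsf P_X$ is algebraic.
\end{theorem}
\begin{proof}
We may discard the reducible generators. For $T$ planar, let $N(T)$ be the augmented chain complex of $\Delta_T$, graded by the size of the faces. Let $\kappa=(x,i)$ be a generator together with one of its inputs, and let $e$ be the new edge of $x\circ_iT$. The faces $\sigma$ with $\sigma\cup\{e\}\in\Delta_{x\circ_iT}$ span a subcomplex $N^\kappa(T)\subseteq N(T)$.

Let $\mathbb J$ be the acyclic complex $\K\to\K$. By the normal form of filtered complexes over a field~\cite{Barannikov}, the pair $N^\kappa(T)\subseteq N(T)$ is a direct sum of shifts of the five pairs
\[
\K\subseteq\K,\qquad0\subseteq\K,\qquad\K\subseteq\mathbb J,\qquad0\subseteq\mathbb J,\qquad\mathbb J\subseteq\mathbb J .
\]
Let $m^\kappa_1(T),m^\kappa_2(T),m^\kappa_3(T)\in\mathbb N[q]$ be the graded multiplicities of the first three. They count the image, cokernel and kernel of the induced map on homology. In particular, $m^\kappa_1+m^\kappa_2$ is the Poincar\'e polynomial of $N(T)$.

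Let $y$ be the root of $T$. Let $T_j$ be the nontrivial subtrees grafted on its inputs $j$, along edges $e_j$. An obstruction in $x\circ_iT$ has at most two edges. So it lies in some $y\circ_jT_j$, or else all its edges are among $e$ and the $e_j$. Sorting the faces by the set $F$ of those $e_j$ that they contain gives
\[
N(T)=\bigoplus_{F\in\Theta}\ \bigotimes_{e_j\in F}N^{(y,j)}(T_j)[1]\otimes\bigotimes_{e_j\notin F}N(T_j),
\]
where the differential removes $e_j$ through the inclusion $N^{(y,j)}(T_j)\subseteq N(T_j)$. The subcomplex $N^\kappa(T)$ is the same sum over $F\in\Theta^\kappa$. The simplicial complexes $\Theta^\kappa\subseteq\Theta$ depend only on $\kappa$, on $y$, and on the labels of the children of the root.

This construction is additive in each pair $N^{(y,j)}(T_j)\subseteq N(T_j)$, and it commutes with shifts. If one of these pairs consists of two acyclic complexes, so does the result, as one sees by filtering by $|F|$. Hence each $m^\kappa_a(T)$ is a multilinear form in the vectors $\big(m_b^{(y,j)}(T_j)\big)_{1\leq b\leq3}$. Its coefficients lie in $\mathbb N[q]$ and depend only on $a$, $\kappa$, $y$ and the labels of the children.

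No cancellation can occur in these forms. So the root label of $T$ and the set of pairs $(\kappa,a)$ with $m_a^\kappa(T)\neq0$ are determined by $y$ and by the same data for the $T_j$. This is a finite automaton recognizing the support. Next, consider the finitely many series $\sum_Tm_a^\kappa(T)\,\mathbf x^T$, summed over the $T$ with a given root label $y$. Each is the variable of $y$ times a polynomial in these series, with coefficients in $\mathbb N[q]$. The solution of such a system is algebraic. By~\eqref{E:Hochster}, $\mathsf P_X$ is obtained from a sum of these series by a monomial change of variables and a division by $q$.
\end{proof}

\subsection{Relations of weight four}

With relations of weight $4$, the breaking complexes can multiply matrices. Fix a finite alphabet $\Lambda$, integer $r\times r$ matrices $\mu_a$ for $a\in\Lambda$, an integer row vector $u$ and an integer column vector $v$. For a word $w=w_1\cdots w_n$, put
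\[
\gamma(w)=u\,\mu_{w_n}\cdots\mu_{w_1}v\in\mathbb Z .
\]

\begin{proposition}\label{P:matrices}
From these data one can construct, effectively and independently of $\K$, a finite monomial polygraph with planar sources of weights $3$ and $4$, and planar monomials $T_w$ for $w\in\Lambda^*$, with the following property. The number of chains of shape $T_w$ is $2$ if $\gamma(w)=0$ in $\K$, and $0$ otherwise.
\end{proposition}
\begin{proof}
We encode $\gamma(w)$ in a space, then in a graph, then in a tree monomial.

\smallskip\noindent\emph{Step 1: a space.}
Let $O$ be a triangulated wedge of $r$ circles. For $a\in\Lambda$, let $B_a$ be a triangulated mapping cylinder of a map $O\to O$ that induces $\mu_a$ on $H_1$. Its two ends are disjoint subcomplexes $O^-$ and $O^+$, both identified with $O$. Let $B_\st$ be a triangulation of $O^+$ with a disc attached along a loop of class $v$. Let $B_\en$ be a triangulated mapping cylinder of a map $O^-\to S^1$ that induces $u$.

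Put $m=n+1$, $w_0=\st$ and $w_m=\en$. Glue $B_{w_0},\dots,B_{w_m}$ in a row, identifying each $O^+$ with the next $O^-$. The resulting regular cell complex is homotopy equivalent to a circle with a disc attached by a map of degree $\gamma(w)$. Let $\Omega$ be the order complex of its poset of cells. The total dimension of $\wH_\bullet(\Omega;\K)$ is $2$ if $\gamma(w)=0$ in $\K$, and $0$ otherwise.

Let $V_i$ be the set of cells of the $i$-th piece that are not in its subcomplex $O^+$. Comparable cells lie in the same set $V_i$ or in consecutive ones. The order on $V_i$ depends only on $w_i$, and the order on $V_i\cup V_{i+1}$ depends only on $w_i$ and $w_{i+1}$.

\smallskip\noindent\emph{Step 2: a graph.}
Let $\Gr_w$ be the graph with \emph{layers} $V_i\sqcup\{l_i,r_i,y_i\}$, for $0\leq i\leq m$, and with the following edges:
\begin{itemize}
\item two incomparable cells in the same layer or in consecutive layers are adjacent;
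\item $y_i$ is adjacent to $l_i$ and to $r_i$;
\item $l_i$ is adjacent to $r_{i+1}$ and to all of $V_{i+1}$, and $r_i$ is adjacent to all of $V_{i-1}$.
\end{itemize}
We claim that the complex of independent sets of $\Gr_w$ has the reduced homology of $\Omega$, up to a shift. In its augmented chain complex, the sets that contain neither $l_i$ nor $r_i$ span a subcomplex. This subcomplex is acyclic, since $y_i$ can be added or removed freely. Take the quotient by these subcomplexes for $i=0,\dots,m$ in turn; the same argument applies at each stage. There remain the independent sets that contain $l_i$ or $r_i$ for every $i$, and thus no $y_i$.

In such a set, the presence of $l_i$ excludes $r_{i+1}$ and so forces $l_{i+1}$. The set is therefore $\sigma\cup\tau$, where $\sigma$ consists of cells and $\tau$ is one of
\[
p_j=\{r_0,\dots,r_{j-1},l_j,\dots,l_m\}\quad(0\leq j\leq m+1),\qquad
p'_j=p_j\cup p_{j+1}\quad(0\leq j\leq m).
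\]
The condition on $\sigma$ is that it be a face of $\Omega$, possibly empty, contained in $V_{j-1}\cup V_j$ if $\tau=p_j$, and in $V_j$ if $\tau=p'_j$. With the order $l_0<r_0<l_1<\cdots$, the boundary of $p'_j$ in the quotient is $\pm(p_{j+1}-p_j)$, and that of $p_j$ is zero. So the sets $\tau$ are the vertices and edges of a path. For a fixed face $\sigma$, the allowed $\tau$ form a nonempty subpath. It is the whole path if $\sigma=\varnothing$, one closed edge if $\sigma$ meets a single layer, and one vertex if $\sigma$ meets two. Sending $\sigma\cup p_j$ to $\sigma$ and $\sigma\cup p'_j$ to $0$ is a chain map to the shifted augmented chain complex of $\Omega$. Filtering by $|\sigma|$ shows that it is a quasi-isomorphism, which proves the claim.

\smallskip\noindent\emph{Step 3: a tree monomial.}
Take a binary generator $z$, and a generator $x_a$ for each $a\in\Lambda\cup\{\st,\en\}$. The generator $x_a$ has one \emph{side input} for each vertex of a layer with letter $a$. If $a\neq\en$, it has one more side input, and a \emph{spine input}. Let $T_w$ be the planar monomial obtained by grafting each $x_{w_{i+1}}$ on the spine input of $x_{w_i}$, and $z$ on all the side inputs. Its internal edges are the vertices of $\Gr_w$ together with, for $0\leq i<m$, the spine edge $e_i$ and the additional side edge $f_i$.

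As sources of rules take, for all $w$, the submonomials of $T_w$ with the following sets of edges:
\begin{itemize}
\item $\{g,g'\}$, for adjacent vertices $g,g'$ in one layer of $\Gr_w$;
\item $\{g,e_i,g'\}$, for adjacent vertices $g,g'$ in the layers $i$ and $i+1$;
\item $\{f_i,e_i\}$.
\end{itemize}
Adjacency depends only on the letters of the layers involved. So there are finitely many rules, and the sets listed are all their occurrences in $T_w$. The faces of $\Delta_{T_w}$ that omit $e_i$ span an acyclic subcomplex, since $f_i$ can be added or removed freely. Taking successive quotients as in Step~2 leaves the faces that contain all the $e_i$ and no $f_i$. These correspond to the independent sets of $\Gr_w$. We conclude by Steps~1 and~2 and by~\eqref{E:Hochster}.
\end{proof}

\begin{theorem}\label{T:quartic}
There is a finite monomial polygraph $X$, with sources of weight at most $4$, such that:
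\begin{enumerate}[\bf (i)]
\item for every prime $p$, some planar monomial is in the support of $X$ if and only if $\K$ has characteristic $p$;
\item in characteristic zero, the support of $X$ is not regular and $\mathsf P_X$ is not algebraic.
\end{enumerate}
Moreover, in characteristic zero, no algorithm decides whether the support of a given finite monomial polygraph, with sources of weight at most $4$, meets a given regular set.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{P:matrices} with $\Lambda=\{a,b\}$ and
\[
\mu_a=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
\mu_b=\begin{pmatrix}1&0&0\\0&1&0\\0&0&2\end{pmatrix},\qquad
u=\begin{pmatrix}1&0&-1\end{pmatrix},\qquad
v=\begin{pmatrix}0\\1\\1\end{pmatrix}.
\]
Then $\gamma(w)=|w|_a-2^{|w|_b}$, where $|w|_a$ and $|w|_b$ count the letters of $w$. Since $\gamma(a^{p+1})=p$, we get (i).

Now let $\K$ have characteristic zero. A finite tree automaton for the support would induce a finite word automaton for the language $\{w\mid|w|_a=2^{|w|_b}\}$. The pumping lemma excludes this.

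Suppose that $\mathsf P_X$ is algebraic. Algebraicity is preserved by derivatives, by setting a variable to zero, and by specializing a variable in which all the coefficients are polynomials. Set $q=1$, and let $f(x_a,x_b,z)$ be the coefficient of $x_\st x_\en$. This series is algebraic. By Proposition~\ref{P:low}(iv), every edge of a monomial in the support lies in an obstruction. Given the form of the rules, a monomial that contributes to $f$ is therefore some $T_w$ with some of its vertices $z$ removed. Let $k_c$ be the number of side inputs of $x_c$. Then
\[
\xi^{\,k_\st+k_\en}\,f\big(\xi^{k_a}t,\ \xi^{k_b}t,\ \xi^{-1}\big)
\]
is a power series in $t$ with coefficients polynomial in $\xi$, and the exponent of $\xi$ counts the vertices removed. It is algebraic, since it comes from $f$ by a monomial change of variables followed by the specialization $x_a=x_b=t$. Setting $\xi=0$ keeps only the monomials $T_w$, and shows that
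\[
2\sum_{j\geq0}\binom{2^j+j}{j}\,t^{2^j+j}
\]
is algebraic. But the coefficients of an algebraic series satisfy a linear recurrence with polynomial coefficients~\cite[\S6.4]{Stanley}. Such a sequence cannot have both infinitely many nonzero terms and arbitrarily long runs of zeros. This contradiction proves (ii).

For the last assertion we use the matrix encoding of Post's correspondence problem~\cite{Paterson}. Given morphisms $g,g':\Lambda^*\to\{1,2\}^*$, let $[g(w)]$ and $[g'(w)]$ be the integers with these digits in base $3$. Appending a letter to $w$ acts on the vector $([g(w)],[g'(w)],1)$ by an integer matrix. So $[g(w)]-[g'(w)]$ is of the form $\gamma(w)$, and it vanishes if and only if $g(w)=g'(w)$. The monomials $T_w$ with $w$ nonempty form a regular set. By Proposition~\ref{P:matrices}, this set meets the support if and only if the instance $(g,g')$ has a solution, which is undecidable.
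\end{proof}

\subsubsection{Remark}
Theorem~\ref{T:quartic} rules out any description of the minimal generators of a finitely presented monomial operad by a finite automaton, and any description independent of the field. It does not settle whether one can decide that the minimal model has finitely many generators, and we leave this question open.

\begin{small}
\renewcommand{\refname}{\Large\textsc{References}}
\end{small}

\end{document}
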